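\documentclass{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\5}{\mathbf{5}}
\newcommand{\SP}{\mathbf{SP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Clo}{Clo}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Dualizability with a semilattice term is not Borel]
{Naturally dualizable algebras with a semilattice term have no Borel
characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite algebra generating a congruence distributive variety is dualizable
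exactly when it has a near unanimity term. More generally, Moore showed that a
dualizable algebra omitting tame congruence types $\1$ and $\5$ has a cube term.
Such algebras are therefore finitely related, and their clones are countable in
number. We prove that this picture collapses once type $\5$ is admitted. On a
four-element set there are continuum many idempotent clones that contain a
semilattice operation, are strongly dualizable, and are not finitely related.
Moreover, the dualizable idempotent clones containing that operation do not form
a Borel set, or even an analytic one. It follows that the dualizable clones
satisfying an idempotent Maltsev condition have a Borel characterization if and
only if the condition fails in semilattices.
\end{abstract}

\maketitle

\section{Introduction}
A finite algebra $\A$ is \emph{finitely related} if there are finitely many
relations on $A$ such that the operations preserving them are precisely the term
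operations of $\A$. Algebras with a near unanimity term are finitely related. By
a theorem of Aichinger, Mayr, and McKenzie~\cite{AMM}, so are all finite
algebras with a cube term.

A central aim of the theory of Natural Dualities is to recognize dualizable
algebras from their terms and their finite structure. The model result is due to
Davey, Heindorf, and McKenzie~\cite{DHM}: in a congruence distributive variety,
dualizability is equivalent to having a near unanimity term. Moore~\cite{Moore}
extended the necessity half, proving that a dualizable algebra whose variety
omits types $\1$ and $\5$ has a cube term. Kearnes and Szendrei~\cite{KS} proved
that a cube term together with a commutator condition is sufficient.

The next class to consider is that of Taylor algebras, which omit type $\1$ but
may admit type $\5$. The two-element semilattice shows that a cube term can no
longer be expected. Still, the known results suggest a similar theory. Davey,
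Jackson, Pitkethly, and Talukder~\cite{DJPT} showed that a semilattice term
which is also a homomorphism gives dualizability. Davey, Pitkethly, and
Willard~\cite{DPW} showed that a dualizable algebra with a semilattice term, or
in any congruence meet-semidistributive variety, generates a residually small
variety. In the other direction, the closest earlier work is that of
Pitkethly~\cite{P}. She found uncountably many strongly dualizable clones on
each finite set with at least three elements, and so answered the Finite Type
Problem negatively for algebras in general. Her theorem imposes no Maltsev
condition, and it does not address whether dualizability can be characterized.

In this paper we prove that no characterization of the hoped-for kind exists for
Taylor algebras, even for idempotent four-element algebras with a semilattice
term. Regard the clones on a finite set as points of a Cantor space. Having
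terms that satisfy given identities is an open condition, and preserving a given
relation is a closed one. Anything built from such conditions by negation and by
countable conjunction and disjunction is therefore Borel. We show that the
dualizable clones in our class do not form a Borel set, and that continuum many
of them are not finitely related (Theorem~\ref{thm:main}). Consequently Moore's
hypothesis is the exact dividing line among idempotent Maltsev conditions
(Corollary~\ref{cor:dichotomy}). Like Moore's theorem, these are statements
about clones. Our examples have infinitely many basic operations, and we do not
settle the corresponding questions for finite signatures.

The proof attaches an algebra to each downward closed class of finite graphs,
and determines exactly when that algebra is dualizable.
Sections~\ref{sec:dualities} and~\ref{sec:tools} collect the definitions and the
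published results that we need. The algebras are constructed and analyzed in
Section~\ref{sec:algebras}, and the main theorem is deduced in
Section~\ref{sec:theorem}.

\section{Natural Dualities}\label{sec:dualities}
We follow Clark and Davey~\cite{CD}. Let $\A$ be a finite algebra. A
\emph{compatible relation} of $\A$ is a subuniverse of a finite power of $\A$.
An \emph{algebraic partial operation} is a homomorphism from a subalgebra of
$\A^n$ to $\A$, where $n\geq 0$. An \emph{alter ego} of $\A$ is the discrete
space $A$ equipped with some compatible relations and some algebraic partial
operations. It has \emph{finite type} if there are finitely many of these.

For $\B\in\SP(\A)$, the set $X=\Hom(\B,\A)$ is a closed substructure of the
$B$-th power of the alter ego. Each $b\in B$ gives an \emph{evaluation}
\[
  e_b\colon X\to A,\qquad e_b(x)=x(b).
\]
The alter ego \emph{dualizes} $\A$ if, for every $\B\in\SP(\A)$, every
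continuous structure preserving map $X\to A$ is an evaluation. If some alter ego
does so, then $\A$ is \emph{dualizable}.

We will use two standard observations.
\begin{itemize}
  \item Call $\alpha\colon X\to A$ \emph{$r$-local} if it agrees with some
  evaluation on each set of at most $r$ points. If $\alpha$ preserves all
  compatible relations of arity at most $r$, then it is $r$-local. Indeed, for
  $x_1,\dots,x_r\in X$ the set $\{(x_1(b),\dots,x_r(b))\mid b\in B\}$ is a
  compatible relation.
  \item If an alter ego of finite type dualizes $\A$, then $\A$ is finitely
  related. To see this, take $\B$ to be free on $n$ generators. Then $X=A^n$,
  and the evaluations are the $n$-ary term operations.
\end{itemize}

A subset of $A^S$ is \emph{term-closed} if it is the solution set of a family of
equations between terms in the variables $S$. The algebra $\A$ is \emph{strongly
dualizable} if it is dualized by an alter ego for which every closed
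substructure of a non-zero power is term-closed. In that case the duality is
\emph{full}, meaning that it is a dual equivalence between $\SP(\A)$ and the
category of isomorphic copies of these substructures. Each of these properties
depends only on the clone $\Clo(\A)$, and we apply the same words to clones.

\section{Tools}\label{sec:tools}
An algebra $\A$ is \emph{inherently non-dualizable} if no finite algebra $\A'$
with $\A\in\SP(\A')$ is dualizable. We use the following special case of a
theorem of Davey, Idziak, Lampe, and McNulty.

\begin{thm}[\cite{DILM}, Theorem 3]\label{thm:DILM}
Let $\A$ be finite, let $\B\leq\A^M$, and let $B_0\subseteq B$ be infinite.
Suppose that
\begin{enumerate}
  \item each congruence of $\B$ of finite index, restricted to $B_0$, has only
  one block with more than one element; and
  \item $B$ does not contain the function $g\in A^M$ whose value at $v\in M$ is
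  the value taken at $v$ by infinitely many members of $B_0$.
\end{enumerate}
Then $\A$ is inherently non-dualizable.
\end{thm}

The tame half of our dichotomy is a combination of known results. Cube terms
enter only through the next statement; see~\cite{BIMMVW} for their theory.

\begin{thm}\label{thm:tame}
Let $\A$ be a finite algebra.
\begin{enumerate}
  \item If $\A$ satisfies an idempotent Maltsev condition that fails in
  semilattices, then $\V(\A)$ omits types $\1$ and $\5$
  \textup{(\cite[Theorem 9.8]{HM})}.
  \item If $\V(\A)$ omits types $\1$ and $\5$ and $\A$ is dualizable, then $\A$
  has a cube term \textup{(\cite{Moore})}.
  \item If $\A$ has a cube term, then $\A$ is finitely related
  \textup{(\cite{AMM})}.
\end{enumerate}
\end{thm}

We also need the simplest case of the Baker--Pixley Theorem~\cite{BP}. If
$R\subseteq\{0,1\}^n$ is closed under the majority operation, then $R$ contains
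every tuple that agrees with some member of $R$ on each set of at most two
coordinates.

\emph{Graphs} are finite, nonempty, and undirected, and may have loops. We write
$G\to H$ when there is a homomorphism from $G$ to $H$, and $|G|$ for the number
of vertices. An independent set contains no looped vertex. Erd\H{o}s~\cite{E}
proved that there are loopless graphs whose girth and chromatic number are both
arbitrarily large. The next theorem is a form of the Sparse Incomparability
Lemma.

\begin{thm}[Ne\v{s}et\v{r}il and Zhu \cite{NZ}]\label{thm:sparse}
For every loopless graph $H$ and all $k,\ell\in\omega$ there is a loopless graph
$F$ of girth greater than $\ell$ such that $F\to H$ and, for all graphs $G$ with
$|G|\leq k$,
\[
  F\to G \quad\text{if and only if}\quad H\to G.
\]
\end{thm}

Finally, the set $\mathcal{O}_A$ of finitary operations on a finite set $A$ is
countable, and the clones on $A$ form a closed subset of $2^{\mathcal{O}_A}$. A
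set is \emph{analytic} if it is a continuous image of a Borel subset of a Polish
space. Borel sets are analytic, and the preimage of an analytic set under a
Borel map is analytic. A \emph{tree} is a nonempty subset of $\omega^{<\omega}$
closed under initial segments. It is \emph{well-founded} if it has no infinite
branch. Trees form a closed subset of $2^{\omega^{<\omega}}$.

\begin{thm}[see \cite{K}, Theorem 27.1]\label{thm:WF}
The set of well-founded trees is not analytic.
\end{thm}

\section{The Algebras}\label{sec:algebras}
An \emph{ideal} is a nonempty class $\C$ of loopless graphs such that
$G\to H\in\C$ implies $G\in\C$. Every ideal contains the one-vertex loopless
graph. We say that $\C$ is
\begin{itemize}
  \item \emph{compact} if, whenever $G_1\leftarrow G_2\leftarrow\cdots$ are
  graphs outside $\C$, some graph outside $\C$ maps to every $G_n$;
  \item \emph{$k$-bounded} if every graph outside $\C$ has a subgraph outside
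  $\C$ with at most $k$ vertices, and \emph{bounded} if this holds for some $k$.
\end{itemize}
A $k$-bounded ideal is compact, and the graph mapping to every $G_n$ can be
chosen to have at most $k$ vertices. This is because one such graph outside $\C$
must map to infinitely many of the $G_n$.

We regard each nonempty $\Gamma\subseteq\{0,1\}^d$, $d\geq1$, as a graph in
which $\gamma$ and $\delta$ are adjacent when there is no $i$ with
$\gamma_i=\delta_i=1$. The zero tuple has a loop, so it belongs to no
$\Gamma\in\C$. Every loopless graph $H$ is isomorphic to some $\Gamma$: list the
independent sets of $H$, and send each vertex to the tuple recording which of
them contain it.

Let $A=\{\bot,\top,0,1\}$, ordered by $\bot<\top<0<1$. The two \emph{sorts} of
$A$ are
\[
  Z=\{\bot,\top\}\qquad\text{and}\qquad U=\{0,1\}.
\]
Let $x\wedge y$ and $x\vee y$ be the minimum and the maximum in this order.
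Define
\begin{align*}
  s(x,y,z)&=\begin{cases} y&\text{if } x\in U,\\ z&\text{if } x\in Z,\end{cases}\\
  m(x,y,z)&=\begin{cases} \text{the majority value}&\text{if } x,y,z\in U,\\
                          x&\text{otherwise},\end{cases}\\
  j_\Gamma(\bar u,x,y)&=\begin{cases}
     x\vee y&\text{if } \bar u\in\Gamma\text{ and } x,y\in Z,\\
     \bot&\text{if } \bar u\in U^d\setminus\Gamma\text{ and } x,y\in Z,\\
     x&\text{otherwise},\end{cases}
\end{align*}
where $\Gamma\subseteq U^d$ is nonempty and $\bar u=(u_1,\dots,u_d)$. For an
ideal $\C$, put
\[
  \A_\C=\bigl\langle A;\ \wedge,\ s,\ m,\ (j_\Gamma)_{\Gamma\in\C}\bigr\rangle .
\]
This algebra is idempotent and has a semilattice operation. Once the sorts of
its arguments are fixed, each basic operation acts as a projection, with four
exceptions:
\begin{equation}\label{eq:cases}
  \wedge\text{ on } U^2,\qquad \wedge\text{ on } Z^2,\qquad
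  m\text{ on } U^3,\qquad j_\Gamma\text{ on } U^d\times Z^2 .
\end{equation}

The idea is that $j_\Gamma$ supplies a join on $Z$, but only over a set of
coordinates that can be colored by a member of $\C$. Over such a set $Z$ behaves
like a lattice, and over any other set it behaves like a semilattice. Both
behaviors are dualizable. Trouble arises only from an infinite set of
coordinates that cannot be colored although its finite subsets can.

For a graph $G$, let $R(G)\subseteq A^G$ consist of
\begin{itemize}
  \item the characteristic functions $G\to U$ of independent sets, and
  \item the functions $G\to Z$ that take the value $\bot$ somewhere.
\end{itemize}

\begin{lem}\label{lem:relation}
If $G\notin\C$, then $R(G)$ is a compatible relation of $\A_\C$. A loopless
$\Gamma$ belongs to $\C$ if and only if $j_\Gamma\in\Clo(\A_\C)$.
\end{lem}
\begin{proof}
Each member of $R(G)$ takes values in a single sort, so only the cases
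\eqref{eq:cases} need checking. The two meets are clear. If two vertices each
lie in two of three independent sets, then they lie in a common one and are not
adjacent. This gives closure under $m$. If $u_1,\dots,u_d\in R(G)$ take values
in $U$, then $v\mapsto\bar u(v)$ is a graph homomorphism $G\to U^d$. Its image
is not contained in any $\Gamma\in\C$, because $G\notin\C$. Hence
$j_\Gamma(\bar u,z,z')$ takes the value $\bot$ somewhere whenever $z$ and $z'$
take values in $Z$.

Now let $\Gamma\notin\C$ be loopless, so that $|\Gamma|\geq2$. The coordinate
functions $u_i(\gamma)=\gamma_i$ belong to $R(\Gamma)$. So do two functions
$z,z'\colon\Gamma\to Z$ whose join is constantly $\top$. Then
$j_\Gamma(\bar u,z,z')=z\vee z'\notin R(\Gamma)$, so $j_\Gamma$ is not a term
operation of $\A_\C$. The converse holds by definition.
\end{proof}

Fix $\B\in\SP(\A_\C)$ and let $X=\Hom(\B,\A_\C)$. A \emph{cell} is a finite
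intersection of sets of the form $\{x\in X\mid x(c)\in U\}$ or
$\{x\in X\mid x(c)\in Z\}$, where $c\in B$. Cells are clopen. For each cell $K$
there is a binary polynomial $p_K$ of $\B$ such that
\begin{equation}\label{eq:patch}
  x\bigl(p_K(b,b')\bigr)=\begin{cases} x(b)&\text{if } x\in K,\\
                                       x(b')&\text{if } x\notin K.\end{cases}
\end{equation}
For a single condition take $s(c,b,b')$ or $s(c,b',b)$, and for an intersection
take $p_{K\cap K'}(b,b')=p_K(p_{K'}(b,b'),b')$.

A \emph{stalk} is a class of the equivalence relation $x^{-1}(U)=y^{-1}(U)$ on
$X$. A stalk is the intersection of the cells containing it. By compactness,
every open set containing a stalk contains one of these cells. When a stalk $Y$
is fixed, we write $B_U=x^{-1}(U)$ and $B_Z=x^{-1}(Z)$, where $x\in Y$ is
arbitrary.

Let $I$ be a nonempty subset of a stalk. For $\bar u\in B_U^d$, put
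\[
  \Gamma(\bar u,I)=\{x(\bar u)\mid x\in I\}\subseteq U^d .
\]
Call $I$ \emph{colorable} if $\Gamma(\bar u,I)\in\C$ for some $\bar u$. In that
case, with $\Gamma=\Gamma(\bar u,I)$,
\begin{equation}\label{eq:join}
  x\bigl(j_\Gamma(\bar u,z,z')\bigr)=x(z)\vee x(z')
  \qquad\text{for all } x\in I\text{ and } z,z'\in B_Z .
\end{equation}
Subsets of colorable sets are colorable. Define $y_I\colon B\to A$ by
\[
  y_I(b)=\begin{cases} 0&\text{if } b\in B_U,\\
                       \min_{x\in I}x(b)&\text{if } b\in B_Z.\end{cases}
\]

\begin{lem}\label{lem:merge}
Let $I$ be a nonempty subset of a stalk $Y$, and suppose that $I$ is not
colorable.
\begin{enumerate}
  \item The map $y_I$ is a homomorphism, and $y_I\in Y$.
  \item If $I$ is closed and $\C$ is compact, then some nonempty finite
  $F\subseteq I$ is not colorable. If $\C$ is $k$-bounded, we may take
  $|F|\leq k$.
\end{enumerate}
\end{lem}
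\begin{proof}
(1) The map $y_I$ assigns the same sorts as the members of $Y$, so it is enough
to check the cases \eqref{eq:cases}. The first three are immediate. Let
$\Gamma\in\C$, $\bar u\in B_U^d$, and $z,z'\in B_Z$. Since $I$ is not colorable,
$x(\bar u)\notin\Gamma$ for some $x\in I$. Thus
$y_I(j_\Gamma(\bar u,z,z'))=\bot$. On the other hand $y_I(\bar u)$ is the zero
tuple, which is not in $\Gamma$. So $j_\Gamma(y_I(\bar u),y_I(z),y_I(z'))=\bot$
as well.

(2) If $B_U$ is empty, then any singleton will do. Otherwise consider the graphs
$\Gamma(\bar u,I)$, all of which lie outside $\C$. The graph of a concatenation
$\bar u\bar u'$ maps to the graphs of both $\bar u$ and $\bar u'$. There are
only countably many graphs up to isomorphism, so the $\Gamma(\bar u,I)$ include
a descending sequence that passes below each of them. Since $\C$ is compact,
some $H\notin\C$ maps to every $\Gamma(\bar u,I)$. If $\C$ is $k$-bounded, we
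may take $|H|\leq k$.

Let $\Phi_{\bar u}$ be the set of functions $\phi\colon H\to I$ for which
$v\mapsto\phi(v)(\bar u)$ is a graph homomorphism. This is a nonempty closed
subset of the compact space $I^H$, and
$\Phi_{\bar u\bar u'}=\Phi_{\bar u}\cap\Phi_{\bar u'}$. Hence some $\phi$ lies
in every $\Phi_{\bar u}$. Its image $F$ satisfies $H\to\Gamma(\bar u,F)$ for all
$\bar u$, so $F$ is not colorable.
\end{proof}

\begin{thm}\label{thm:family}
Let $\C$ be an ideal.
\begin{enumerate}
  \item If $\C$ is compact, then $\A_\C$ is strongly dualizable.
  \item If $\C$ is not compact, then $\A_\C$ is inherently non-dualizable.
  \item $\A_\C$ is finitely related if and only if it is dualized by an alter
  ego of finite type, and this holds if and only if $\C$ is bounded.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), assume that $\C$ is compact. We use the alter ego consisting of all
compatible relations and all algebraic partial operations. Let
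$\B\in\SP(\A_\C)$ and $X=\Hom(\B,\A_\C)$.

\begin{claim}
If $\alpha\colon X\to A$ is continuous and $r$-local for every $r$, then
$\alpha$ is an evaluation. If $\C$ is $k$-bounded, it is enough that $\alpha$ be
continuous and $(k+2)$-local.
\end{claim}
\begin{claimproof}
It suffices to show that $\alpha$ agrees with an evaluation on each stalk.
Indeed, the set on which $\alpha$ agrees with an evaluation is open, so it then
contains a cell around the stalk. Finitely many such cells cover $X$, and
\eqref{eq:patch} combines the corresponding evaluations into one.

Fix a stalk $Y$. Since $\alpha$ is $2$-local, either $\alpha(Y)\subseteq U$ or
$\alpha(Y)\subseteq Z$.

Suppose that $\alpha(Y)\subseteq U$. By compactness of $Y^2$, there are
$b_1,\dots,b_n\in B_U$ such that $\alpha$ agrees with some $e_{b_i}$ on each
pair of points of $Y$. The map $x\mapsto(\alpha(x),x(b_1),\dots,x(b_n))$ has
finitely many fibers on $Y$. Choose a point from each. By the Baker--Pixley
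Theorem, some $b$ built from the $b_i$ using $m$ has $e_b=\alpha$ at the chosen
points, and hence on all of $Y$.

Suppose now that $\alpha(Y)\subseteq Z$, and let
$I=\{x\in Y\mid\alpha(x)=\top\}$. Both $I$ and $Y\setminus I$ are compact. If
$I$ is empty, then each point of $Y$ sends some element of $B_Z$ to $\bot$, and
a finite meet of these elements is as required. So assume that $I$ is nonempty.
For $y\in I$ and $x\in Y\setminus I$, locality gives $z\in B_Z$ with $y(z)=\top$
and $x(z)=\bot$. Taking a finite meet, we obtain for each $y\in I$ an element
$z_y\in B_Z$ such that
\[
  y(z_y)=\top\qquad\text{and}\qquad x(z_y)=\bot\ \text{ for all } x\in Y\setminus I .
\]

If $I$ is colorable, choose finitely many $z_y$ such that each point of $I$
sends at least one of them to $\top$. Combine them using the polynomial in
\eqref{eq:join}. The result has value $\top$ on $I$. It has value $\bot$ on
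$Y\setminus I$, since $j_\Gamma(\bar v,\bot,\bot)=\bot$ for every $\bar v$.

If $I$ is not colorable, take $F\subseteq I$ as in Lemma~\ref{lem:merge}(2). By
Lemma~\ref{lem:merge}(1), $y_J\in Y$ whenever $F\subseteq J\subseteq I$.
Locality on $F\cup\{y_F\}$ gives $\alpha(y_F)=\top$. If $\alpha(y_J)=\top$ and
$x\in I$, then locality on $\{y_J,x,y_{J\cup\{x\}}\}$ gives
$\alpha(y_{J\cup\{x\}})=\top$. Thus $\alpha(y_J)=\top$ for all finite $J$ with
$F\subseteq J\subseteq I$. These maps converge pointwise to $y_I$, so
$\alpha(y_I)=\top$ by continuity. Hence $y_I\in I$. The element $z_{y_I}$ has
value $\top$ on all of $I$, by the definition of $y_I$, and value $\bot$ on
$Y\setminus I$.

Locality was used only on sets of size at most $\max(|F|+1,3)$. This gives the
second statement.
\end{claimproof}

So our alter ego dualizes $\A_\C$. Let $W$ be a closed substructure of its
$S$-th power, and let $\B\leq\A_\C^W$ be generated by the coordinate projections
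$W\to A$. Identify $X=\Hom(\B,\A_\C)$ with the set of points of $A^S$ that
satisfy every equation holding on $W$. Then $W$ is a closed subset of $X$ that
separates the elements of $B$, and $W$ is term-closed exactly when $W=X$. Since
$W$ is closed under all algebraic partial operations, it contains every $h\in X$
that factors through a tuple $(y_1,\dots,y_n)$ of its members. The case $n=0$
shows that it contains the constant maps.

\begin{claim}
$W=X$.
\end{claim}
\begin{claimproof}
Let $h\in X$, let $Y$ be the stalk of $h$, and put $W_h=W\cap Y$. We first show
that
\begin{equation}\label{eq:factor}
  \text{if } y(b)=y(b')\text{ for all } y\in W_h,\text{ then } h(b)=h(b').
\end{equation}
The set of $y\in W$ with $y(b)\neq y(b')$ is closed and disjoint from $Y$, so it
is disjoint from some cell $K\supseteq Y$. Then $p_K(b,b')$ and $b'$ agree on
$W$, and are therefore equal. Applying $h$ gives \eqref{eq:factor}.

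If $W_h$ is empty, then \eqref{eq:factor} shows that $h$ is constant, and we are
done. Assume that $W_h$ is nonempty, and let $D$ be $B_U$ or $B_Z$. We show that
if $h$ takes two values on $D$, then some member of $W_h$ agrees with $h$ on
$D$. Call the two values \emph{high} and \emph{low}. By compactness, it is
enough to find a member of $W_h$ agreeing with $h$ on $P\cup Q$, where
$P,Q\subseteq D$ are finite and nonempty, $h$ is high on $P$, and $h$ is low on
$Q$.

Put $a=\bigwedge P$, and let $I$ be the closed set of those $y\in W_h$ for which
$y(a)$ is high. Every member of $I$ is high on $P$. Applying \eqref{eq:factor}
to $a$ and $a\wedge q$, we find that
\begin{equation}\label{eq:low}
  \text{if } q\in D\text{ and } h(q)\text{ is low, then } y(q)
  \text{ is low for some } y\in I .
\end{equation}
In particular $I$ is nonempty.

If $D=B_U$, let $q\sqcup q'=m(a,q,q')$. If $D=B_Z$ and $I$ is colorable, let
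$q\sqcup q'=j_\Gamma(\bar u,q,q')$ as in \eqref{eq:join}. In both cases
$y(q\sqcup q')=y(q)\vee y(q')$ for $y\in I$, and $h(q\sqcup q')$ is low whenever
$h(q)$ and $h(q')$ are. Combine the members of $Q$ using $\sqcup$, and apply
\eqref{eq:low} to the result. This gives $y\in I$ that is low on all of $Q$, as
required.

In the remaining case $D=B_Z$ and $I$ is not colorable. Take a finite
non-colorable $F\subseteq I$. By \eqref{eq:low}, we may enlarge $F$ so that each
$q\in Q$ is low at some point of $F$. The homomorphism $y_F$ factors through the
members of $F$, so it lies in $W_h$. It agrees with $h$ on $P\cup Q$.

We can therefore choose $y_1,y_2\in W_h$ so that on $B_U$ the map $h$ is
constant or equal to $y_1$, and on $B_Z$ it is constant or equal to $y_2$. Since
$y_1$ also distinguishes $B_U$ from $B_Z$, the map $h$ factors through
$(y_1,y_2)$. Hence $h\in W$.
\end{claimproof}

This proves (1). For (2), let $G_1\leftarrow G_2\leftarrow\cdots$ be graphs
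outside $\C$ such that no graph outside $\C$ maps to all of them. Fix the
homomorphisms $G_{n+1}\to G_n$, and let $L\subseteq\prod_n G_n$ be the inverse
limit of the vertex sets. Inverse limits of finite structures were used in a
similar spirit, to obstruct axiomatizability, in~\cite{CDJP}.

For a nonempty closed set $M\subseteq L$, let $M_n$ be the subgraph of $G_n$
induced on the projection of $M$. The maps $M_{n+1}\to M_n$ are surjective
homomorphisms. Call $M$ \emph{bad} if no $M_n$ belongs to $\C$.

\begin{claim}
There is a minimal bad set, and it is infinite.
\end{claim}
\begin{claimproof}
By K\"onig's Lemma, $L$ is nonempty and, for each $n$, the image of $G_\ell$ in
$G_n$ lies in $L_n$ for large $\ell$. Thus $G_\ell\to L_n$, and $L$ is bad.
Given a chain of bad sets, compactness shows that each projection of its
intersection equals the corresponding projection of some member of the chain. So
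the intersection is bad, and Zorn's Lemma gives a minimal bad set $M$.

If $M$ were finite, then the maps $M_{n+1}\to M_n$ would eventually be
bijections. The number of edges could then only decrease with $n$, so these maps
would eventually be isomorphisms. For large $n$, the graph $M_n\notin\C$ would
map to every $G_\ell$. This contradicts the choice of the sequence.
\end{claimproof}

Fix such an $M$. Pull each relation $R(M_n)$ back along the surjection
$M\to M_n$. By Lemma~\ref{lem:relation}, this gives an increasing sequence of
subalgebras of $\A_\C^M$. Let $\B$ be their union. The constant function with
value $\top$ is not in $B$.

Since $M$ is an infinite Boolean space, it has pairwise disjoint nonempty clopen
subsets $E_1,E_2,\dots$. Let $c_i\in B$ have value $\bot$ on $E_i$ and value
$\top$ elsewhere.

\begin{claim}
For each $i$ there is a binary polynomial $J_i$ of $\B$ such that
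$J_i(z,z')=(z\vee z')\wedge c_i$ for all $z,z'\in B$ with values in $Z$.
\end{claim}
\begin{claimproof}
By the minimality of $M$, the graph $H=(M\setminus E_i)_n$ belongs to $\C$ for
all large $n$. Choose $n$ so large that, in addition, $E_i$ is a union of fibers
of $M\to M_n$. The graph $H$ is an induced subgraph of $M_n$, so its independent
sets are independent in $M_n$. Let $u_1,\dots,u_d\in B$ be the pullbacks of
their characteristic functions. The set
$\Gamma=\{\bar u(v)\mid v\in M\setminus E_i\}$ is a graph isomorphic to $H$, so
$\Gamma\in\C$. On $E_i$ the tuple $\bar u$ is zero, and so lies outside
$\Gamma$. Take $J_i(z,z')=j_\Gamma(\bar u,z,z')$.
\end{claimproof}

We finish with a two-block argument of the kind used in \cite{DHM} and
\cite{Moore}. Suppose that a congruence $\theta$ of $\B$ has two blocks on
$B_0=\{c_1,c_2,\dots\}$, each with more than one element. After renumbering,
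$c_1\mathrel\theta c_3$ and $c_2\mathrel\theta c_4$, while $c_1$ and $c_2$ are
not related. But
\[
  c_1=J_1(c_2,c_4)\mathrel\theta J_1(c_2,c_2)=c_1\wedge c_2
     =J_2(c_1,c_1)\mathrel\theta J_2(c_1,c_3)=c_2 ,
\]
a contradiction. Thus hypothesis (1) of Theorem~\ref{thm:DILM} holds. The
function $g$ in hypothesis (2) is constantly $\top$, so it is not in $B$. This
proves (2).

For (3), suppose first that $\C$ is $k$-bounded. By the first claim, $\A_\C$ is
dualized by its compatible relations of arity at most $k+2$. As noted in
Section~\ref{sec:dualities}, a duality of finite type implies that $\A_\C$ is
finitely related.

Suppose instead that $\C$ is not bounded, and let $k\geq1$. Choose a graph
outside $\C$ whose subgraphs with at most $k$ vertices all lie in $\C$. It is
loopless, so we may take it to be some $\Gamma\subseteq U^d$. On any $k$
argument tuples, $j_\Gamma$ agrees with $j_{\Gamma'}$ for some nonempty
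$\Gamma'\subseteq\Gamma$ with $|\Gamma'|\leq k$, and $\Gamma'\in\C$. Hence
$j_\Gamma$ preserves every compatible relation of $\A_\C$ of arity at most $k$.
By Lemma~\ref{lem:relation} it is not a term operation. Since $k$ was arbitrary,
$\A_\C$ is not finitely related.
\end{proof}

\section{The Theorem}\label{sec:theorem}
Let $\mathcal{S}$ be the set of idempotent clones on the four-element set $A$
that contain the semilattice operation $\wedge$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
  \item There are $2^{\aleph_0}$ clones in $\mathcal{S}$ that are strongly
  dualizable but not finitely related. None of them is dualized by an alter ego
  of finite type.
  \item No analytic set of clones contains all the strongly dualizable members
  of $\mathcal{S}$ and none of the non-dualizable ones. In particular, the sets
  of dualizable, fully dualizable, and strongly dualizable members of
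  $\mathcal{S}$ are not analytic, and hence not Borel.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), let $F_0$ be the triangle. Using the theorem of Erd\H{o}s, choose
loopless graphs $F_1,F_2,\dots$ such that the girth and the chromatic number of
$F_{n+1}$ both exceed $|F_n|$. No $F_n$ is bipartite. For $\ell<n$, the
chromatic number excludes $F_n\to F_\ell$. The girth excludes $F_\ell\to F_n$,
since the image would be a forest.

For an infinite set $N\subseteq\omega$, let $\C_N$ consist of the graphs $G$
such that $F_n\not\to G$ for all $n\in N$. This is an ideal containing all
bipartite graphs, and $F_n\in\C_N$ if and only if $n\notin N$. By
Lemma~\ref{lem:relation}, the clones $\Clo(\A_{\C_N})$ are pairwise distinct.
The ideal $\C_N$ is not bounded, because it omits graphs of arbitrarily large
girth and contains all forests.

To see that $\C_N$ is compact, let $G_1\leftarrow G_2\leftarrow\cdots$ lie
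outside it. If every $G_\ell$ has a loop, then a single loop maps to all of
them. Otherwise some $G_\ell$ is loopless, and only finitely many of the $F_n$
map to it. Then one $F_n$ with $n\in N$ maps to infinitely many terms of the
sequence, and so to all of them. Theorem~\ref{thm:family} now gives (1).

For (2), we define loopless graphs $F_\tau$ for $\tau\in\omega^{<\omega}$ by
recursion. Let $F_\emptyset$ be the triangle. If $\tau$ is an immediate
successor of $\sigma$, use Theorem~\ref{thm:sparse} to choose $F_\tau$ so that
\begin{itemize}
  \item $F_\tau\to F_\sigma$, and the girth of $F_\tau$ exceeds the length of
  $\tau$;
  \item $F_\tau$ and $F_\sigma$ map to the same graphs with at most
  $\max(\tau)+2$ vertices, where $\max(\tau)$ is the largest entry of $\tau$.
\end{itemize}
By induction no $F_\tau$ is bipartite. Applying the second condition at each
step from $\tau$ back to $\sigma$ also gives
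\begin{equation}\label{eq:descend}
  \text{if } \tau\text{ extends }\sigma^\frown k,\quad |G|\leq k,\quad
  \text{and } F_\tau\to G,\quad\text{then } F_\sigma\to G .
\end{equation}
For a tree $T$, let $\C_T$ consist of the graphs $G$ such that $F_\tau\not\to G$
for all $\tau\in T$. This is an ideal containing all bipartite graphs.

\begin{claim}
$\C_T$ is compact if and only if $T$ is well-founded.
\end{claim}
\begin{claimproof}
An infinite branch of $T$ gives a descending sequence of graphs outside $\C_T$
whose girths tend to infinity. A graph that maps to all of them has no odd
cycle, so it belongs to $\C_T$. Thus $\C_T$ is not compact.

Now let $T$ be well-founded, and let $G_1\leftarrow G_2\leftarrow\cdots$ lie
outside $\C_T$. Choose $\tau_n\in T$ with $F_{\tau_n}\to G_n$. Call $\sigma$
\emph{frequent} if it is an initial segment of $\tau_n$ for infinitely many $n$.
The empty sequence is frequent, and every frequent sequence is in $T$. Since $T$
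is well-founded, there is a frequent $\sigma$ with no frequent immediate
successor.

Fix $\ell$. Only finitely many $\tau_n$ extend one of the sequences
$\sigma^\frown k$ with $k<|G_\ell|$. So there is $n\geq\ell$ such that either
$\tau_n=\sigma$, or $\tau_n$ extends $\sigma^\frown k$ for some
$k\geq|G_\ell|$. We have $F_{\tau_n}\to G_n\to G_\ell$, and \eqref{eq:descend}
gives $F_\sigma\to G_\ell$. Thus the graph $F_\sigma\notin\C_T$ maps to every
$G_\ell$.
\end{claimproof}

\begin{claim}
The map $T\mapsto\Clo(\A_{\C_T})$ is Borel.
\end{claim}
\begin{claimproof}
For fixed $\Gamma$, we have $\Gamma\in\C_T$ exactly when $T$ omits every $\tau$
with $F_\tau\to\Gamma$. This is a closed condition on $T$. An operation $f$
belongs to $\Clo(\A_{\C_T})$ exactly when it is generated by $\wedge$, $s$, $m$,
and finitely many $j_\Gamma$ with $\Gamma\in\C_T$. The set of such $T$ is
therefore a countable union of closed sets.
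\end{claimproof}

By Theorem~\ref{thm:family} and the first claim, $\Clo(\A_{\C_T})\in\mathcal{S}$
is strongly dualizable when $T$ is well-founded, and non-dualizable otherwise.
The preimage of a set of clones as in (2) is thus the set of well-founded trees.
By the second claim and Theorem~\ref{thm:WF}, such a set of clones cannot be
analytic.
\end{proof}

\begin{cor}\label{cor:dichotomy}
The following are equivalent for an idempotent Maltsev condition $\Sigma$.
\begin{enumerate}
  \item $\Sigma$ fails in the variety of semilattices.
  \item Every dualizable finite algebra satisfying $\Sigma$ has a cube term.
  \item Every dualizable finite algebra satisfying $\Sigma$ is finitely related.
  \item On each finite set, only countably many dualizable clones satisfy
  $\Sigma$.
  \item On each finite set, the dualizable clones satisfying $\Sigma$ form a
  Borel set.
\end{enumerate}
\end{cor}
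\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from
Theorem~\ref{thm:tame}. A finite set carries only countably many finitely
related clones, and countable sets are Borel, so
$(3)\Rightarrow(4)\Rightarrow(5)$. If semilattices satisfy $\Sigma$, then so
does every member of $\mathcal{S}$. In that case (5) fails on a four-element set
by Theorem~\ref{thm:main}(2).
\end{proof}

Two questions remain open for Taylor algebras with finitely many basic
operations: whether the dualizable ones must be finitely related, and whether
dualizability is decidable. By Theorem~\ref{thm:main}(1), a positive answer to
the first would have to make essential use of the finiteness of the signature.

\end{document}
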